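# Spherical functions on $E_6/F_4$ and Springer theory for the Albert algebra

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all spherical functions of the finite symmetric spaces $E_6(q)/F_4(q)$ and ${}^2E_6(q)/F_4(q)$, for every prime power $q$. The answer is expressed through the Green polynomials of $\mathrm{GL}_3$ at $q^4$ and the Macdonald polynomials with parameters $(\pm q,q^4)$. The proof geometrizes the Hecke algebra by Springer sheaves on the Albert algebra and uses the Fourier–Deligne transform to separate its idempotents.

## 1. Introduction

Let $\mathbb F_q$ be a finite field of any characteristic $p$, and let $k=\overline{\mathbb F}_q$. Let $J$ be the split Albert algebra over $k$, with norm $N$. Let $G$ be the group of similarities of $N$, let $K=\mathrm{Aut}(J)$, and let $X=\{x\in J\mid N(x)\ne0\}=G/K$. Write $g\mapsto g^\dagger$ for the involution of $G$ with $(gx)^{-1}=g^\dagger x^{-1}$. We consider two Frobenius maps $F=F_\varepsilon$, $\varepsilon=\pm1$:

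- $F_+$ is the standard Frobenius map, and $G^F$ has type $E_6$;
- $F_-(x)=F_+(x)^{-1}$ and $F_-(g)=F_+(g)^\dagger$, and $G^F$ has type ${}^2E_6$.

In both cases $K^F=F_4(q)$ and $X^F=G^F/K^F$. Our main result, Theorem 1.2, lists the spherical functions of $X^F$. Equivalently, it gives the character table of the association scheme on $X^F$.

### 1.1. The Hecke algebra of the exceptional symmetric space

Let $\mathcal H$ be the space of $K^F$-invariant complex functions on $X^F$. We view $f\in\mathcal H$ as a $G^F$-invariant kernel with $f(1,y)=f(y)$. The product
$$(f*f')(x,z)=\sum_{y\in X^F}f(x,y)f'(y,z)$$
identifies $\mathcal H$ with $\mathrm{End}_{G^F}\mathbb C[X^F]$. Put $\langle f,f'\rangle=\sum_{x\in X^F} f(x)\overline{f'(x)}$.

When $\mathcal H$ is commutative, its primitive idempotents are mutually orthogonal. The *spherical functions* $\phi$ are their multiples with $\phi(1)=1$. The constituent of $\mathbb C[X^F]$ attached to $\phi$ has degree $|X^F|/\langle\phi,\phi\rangle$.

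Apart from the group case, the irreducible symmetric spaces of split rank are, up to isogeny, $\mathrm{SO}_{2n}/\mathrm{SO}_{2n-1}$, $\mathrm{SL}_{2n}/\mathrm{Sp}_{2n}$ and $E_6/F_4$. Character tables for the two classical families were found in [BHS] and [BKS]. The table for $\mathrm{GL}_{2n}/\mathrm{Sp}_{2n}$ is governed by Green's table for $\mathrm{GL}_n$ [Gre], with $q$ replaced by $q^2$ in the Green polynomials. The pattern described in Bannai's survey [Ba] predicts the same for $E_6/F_4$, with $\mathrm{GL}_3$ and $q^4$.

For the exceptional space, the permutation characters were studied by Lawther [Law], and we claim no novelty for multiplicity one or for the degrees. General results on multiplicities and distinction are in [Lu] and [Da]. We know of no published determination of the spherical functions themselves.

### 1.2. Green functions and the main theorem

Set
$$u=\varepsilon q,\qquad t=q^4,\qquad b_r=\frac{1-u^r}{1-t^r}.$$
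Let $A=\mathbb G_m^3$, with Frobenius $F(a)=a^u$ and the permutation action of $S_3$. For $w\in S_3$ put $A_w=A^{wF}$, and let $\rho=(\rho_i)$ be the cycle type of $w$. Let $\tau$ be the irreducible character of $S_3$ of degree two. Put
$$\gamma=t^3(t-1)(t^2-1)(t^3-1),\qquad o_w=\frac{\gamma}{\prod_i(t^{\rho_i}-1)}=t^6+\tau(w)(t^5+t^4)+\mathrm{sgn}(w)t^3 .$$

The characteristic polynomial of $x\in J$ is $c_x(z)=N(z-x)$. For $x\in X^F$ and $a\in A_w$, set $Q_w(x,a)=0$ unless $c_x=\prod_i(z-a_i)$. In that case define $Q_w(x,a)$ by the last column of Table 1. There $\alpha\neq\beta$, and $U_n$ is a connected unipotent group of dimension $n$.

**Table 1.**

| roots of $c_x$ | minimal polynomial | stabilizer in $K$ | size of $K^F$-orbit | $Q_w(x,a)$ |
|---|---|---|---|---|
| distinct | $c_x$ | $\mathrm{Spin}_8$ | $o_w$ | $1$ |
| $\alpha,\alpha,\beta$ | $c_x$ | $U_7\,\mathrm{Spin}_7$ | $t^2(t+1)(t^3-1)$ | $1$ |
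| $\alpha,\alpha,\beta$ | $(z-\alpha)(z-\beta)$ | $\mathrm{Spin}_9$ | $t^2(t^2+t+1)$ | $1+\mathrm{sgn}(w)t$ |
| $\alpha,\alpha,\alpha$ | $c_x$ | $U_{14}\,G_2$ | $t(t^2-1)(t^3-1)$ | $1$ |
| $\alpha,\alpha,\alpha$ | $(z-\alpha)^2$ | $U_{15}\,\mathrm{Spin}_7$ | $(t+1)(t^3-1)$ | $1+\tau(w)t$ |
| $\alpha,\alpha,\alpha$ | $z-\alpha$ | $F_4$ | $1$ | $1+\tau(w)(t+t^2)+\mathrm{sgn}(w)t^3$ |

**Definition 1.1.** For a character $\theta$ of $A_w$, the *basic function* $R_{w,\theta}\in\mathcal H$ is
$$R_{w,\theta}(x)=\sum_{a\in A_w}\theta(a)\,Q_w(x,a).$$
The pair $(w,\theta)$ is *regular* if its stabilizer in $S_3$ is trivial.

Let $M=\{\alpha\in k^\times\mid\alpha^u=\alpha\}$, so that $N(X^F)=M$. Let $s=(12)$ and $c=(123)$. For a character $\eta$ of $M$ and $w\in\{1,s\}$, write $R^\eta_w$ for the basic function with $\theta(a)=\eta(a_3)$. Put $R_c^1=R_{c,1}$ and
$$\Psi_\eta=\tfrac12\bigl(R_1^\eta+R_s^\eta\bigr).$$

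**Theorem 1.2.** *For every $q$ and both signs $\varepsilon$, the algebra $\mathcal H$ is commutative. Its spherical functions are the following, each listed once:*

- *$(\chi\circ N)\,\Phi/\Phi(1)$, with $\Phi$ as in* (a)–(e), *where $\chi$ and $\eta$ are characters of $M$ and $\eta\ne1$;*
- *$\Phi/\Phi(1)$, with $\Phi$ as in* (f), *where $(w,\theta)$ runs over the regular pairs up to conjugacy by $S_3$.*

| | $\Phi$ | degree of the constituent |
|---|---|---|
| (a) | $1$ | $1$ |
| (b) | $\Psi_1-\dfrac{(1-u)(1+t+t^2)}{1-ut^2}$ | $\dfrac{u^2(1-ut)(1-t^2)(1-t^3)}{(1-u)(1-t)(1-u^2t)}$ |
| (c) | $\dfrac{R_1^1}{6b_1^3}-\dfrac{R_s^1}{2b_1b_2}+\dfrac{R_c^1}{3b_3}$ | $\dfrac{u^6(1-ut^2)(1-t^2)(1-t^3)}{(1-u^2)(1-u^3)(1-u^2t)}$ |
| (d) | $\Psi_\eta$ | $\dfrac{(1-ut^2)(1-t^3)}{(1-u)(1-t)}$ |
| (e) | $\dfrac{R_1^\eta}{2b_1^2}-\dfrac{R_s^\eta}{2b_2}$ | $\dfrac{u^2(1-ut^2)(1-t^2)(1-t^3)}{(1-u)(1-u^2)(1-t)}$ |
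| (f) | $R_{w,\theta}$ | $\dfrac{(1-u)(1-ut)(1-ut^2)(1-t)(1-t^2)(1-t^3)}{\prod_i(1-u^{\rho_i})(1-t^{\rho_i})}$ |

**Remark 1.3.** The two forms differ by $q\mapsto-q$, so they satisfy Ennola duality. Under $R^1_w\mapsto \mathrm{sgn}(w)p_\rho$, the functions (a), (b), (c) become multiples of the Macdonald polynomials $P_{(1^3)},P_{(2,1)},P_{(3)}$ with parameters $(u,t)$. This follows from (2.2) and §5.3, by the definition in [Ma, VI.4]. Putting $t=u=q$ in the formulas gives the characters of $\mathrm{GL}_3(q)$.

### 1.3. The simply connected groups

Let $G_1\subset G$ be the subgroup preserving $N$. It is simply connected of type $E_6$, and $X_1=\{N=1\}=G_1/K$.

**Corollary 1.4.** *The spherical functions of $G_1^F/K^F$ are the restrictions to $X_1^F$ of those in Theorem 1.2. Two restrictions agree exactly when the functions differ by a factor $\chi\circ N$. If $\phi$ has degree $d$ and is fixed by $e$ of these factors, its restriction has degree $d/e$.*

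### 1.4. Sketch of proofs

We first show that $Q_w$ is a Frobenius trace on the intersection complex of the variety of elements of $J$ with ordered roots. The basic functions therefore come from sheaves. A vanishing theorem for the convolution of these sheaves splits $\mathcal H$ into blocks of dimension at most three.

Within a block, the spherical functions are determined by orthogonality once we know a complete flag of ideals. We obtain such a flag from the Fourier transform of the intersection complex of the cubic cone $N=0$. This argument takes place over $k$, so it also covers $F_-$, although $F_-$ does not extend to $J$.

The use of Springer sheaves on symmetric spaces, and the resulting explanation of substitutions $q\mapsto q^m$, are due to Grojnowski [Gro]; see also Henderson [He] and Shoji–Sorlin [SS]. Section 3 follows this approach. The vanishing theorem is modelled on the disjointness theorem of [DL], and expanding spherical functions in basic functions follows [BKS].

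### 1.5. Organization of the paper

Section 2 records the orbits and the orthogonality relations. Section 3 computes the stalks of the Springer sheaf. Section 4 decomposes $\mathcal H$ into blocks. Section 5 constructs the ideals and proves Theorem 1.2 and Corollary 1.4.

## Notation and symbols

Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$.

| Notation | Meaning |
|---|---|
| $\mathrm{IC}_Y$ | intersection complex of $Y$, equal to $\overline{\mathbb Q}_\ell$ in degree $0$ on the smooth locus |
| $J_r$ | elements of rank $r$ in $J$ |
| $\mathfrak a$ | diagonal subalgebra of $J$, identified with $\mathbb A^3$ |
| $\widehat J,\ \widehat Y$ | elements and pairs with ordered roots (§3.1, §4.1) |
| $\mathrm{FT}$ | Fourier–Deligne transform on $J$ |
| $(a;b)_n$ | $(1-a)(1-ab)\cdots(1-ab^{n-1})$ |

## 2. Orbits in the Albert algebra

### 2.1. Standard facts

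Write $c_x=z^3-\mathrm{Tr}(x)z^2+S(x)z-N(x)$ and $x^\#=x^2-\mathrm{Tr}(x)x+S(x)$. We use the following facts. See [Ja, Ch. IX] for $p\neq2$, and [GPR], [CC] in general.

**(A1)** The group $G$ is connected reductive, and $J$ is a minuscule module. The trace form is nondegenerate, and $g^\dagger$ is the inverse transpose of $g$. The $G$-orbits are $J_0,\dots,J_3$. They have connected stabilizers, and
$$\overline{J_1}=\{x^\#=0\},\qquad \overline{J_2}=\{N=0\},\qquad J_3=X.$$

**(A2)** The group $K$ is transitive on ordered frames of primitive idempotents, with stabilizer $\mathrm{Spin}_8$. Permutations of a frame act on this stabilizer by triality. The stabilizer of one primitive idempotent $e$ is $\mathrm{Spin}_9$. It acts on the trace-zero part of the Peirce $0$-space of $e$ by the vector representation, preserving $S$.

**(A3)** The nonzero nilpotent elements form two $K$-orbits, according to whether $x^\#=0$ or not. Their stabilizers are $U_{15}\mathrm{Spin}_7$ and $U_{14}G_2$ respectively.

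**Lemma 2.1.** *The $K$-orbits on $J$ are determined by the characteristic and minimal polynomials, and their stabilizers are as in Table 1. The $K^F$-orbits on $X^F$ correspond to the $F$-stable $K$-orbits and have the sizes in Table 1. The same holds on all of $J^{F_+}$.*

*Proof.* Each simple root of $c_x$ determines a primitive idempotent that is a polynomial in $x$. If the roots are distinct, $x$ is thus determined by its roots and a frame.

If the roots are $\alpha,\alpha,\beta$, then $x=\alpha+(\beta-\alpha)e+n$ uniquely, with $n$ in the Peirce $0$-space of $e$ and $\mathrm{Tr}(n)=S(n)=0$. The group $\mathrm{Spin}_9$ is transitive on the nonzero such $n$, with stabilizer $U_7\mathrm{Spin}_7$. A triple root is covered by (A3).

All stabilizers are connected. By Lang's theorem, each $F$-stable orbit contains exactly one $K^F$-orbit, of size $|K^F|/|\mathrm{Stab}^F|$. For distinct roots $a\in A_w$, the stabilizer has type $D_4$, ${}^2D_4$ or ${}^3D_4$ according to the order of $w$, by triality. The reductive parts of the other stabilizers have no outer forms. The order formulas for finite groups of Lie type give the table. ∎

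### 2.2. Orthogonality

**Lemma 2.2.** *The basic functions, indexed by pairs $(w,\theta)$ up to conjugacy, form an orthogonal basis of $\mathcal H$.*

*Proof.* For $a\in A_w$ and $a'\in A_{w'}$ we have
$$\sum_{x\in X^F}Q_w(x,a)Q_{w'}(x,a')=o_w\cdot\#\{\sigma\in S_3\mid\sigma a=a',\ \sigma w\sigma^{-1}=w'\}.\tag{2.1}$$
For distinct roots this is clear. For a double root the left side is
$$t^2(t^2+t+1)\bigl(t^2-1+(1+\mathrm{sgn}(w)t)(1+\mathrm{sgn}(w')t)\bigr).$$
This is $2o_w$ if $w$ and $w'$ have the same sign, and $0$ otherwise. For a triple root, the last three rows of Table 1 are the unipotent class sizes and Green polynomials of $\mathrm{GL}_3(\mathbb F_t)$, and (2.1) is their orthogonality relation.

For a fixed $F$-stable multiset of roots, the number of conjugacy classes of pairs $(w,a)$ is $1$, $2$ or $3$. It equals the number of orbits with those roots. So the functions $Q_w(\cdot,a)$ span $\mathcal H$ by (2.1). By Fourier inversion on $A_w$, the basic functions also span $\mathcal H$.

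Finally, $|A_w|=\varepsilon\prod_i(u^{\rho_i}-1)$. Summing (2.1) against characters gives
$$\langle R_{w,\theta},R_{w',\theta'}\rangle=\varepsilon\gamma\prod_i b_{\rho_i}\cdot\#\{\sigma\in S_3\mid\sigma(w,\theta)=(w',\theta')\}.\tag{2.2}$$
This proves the lemma. ∎

## 3. Springer theory for the Albert algebra

In this section we identify $Q_w$ with a trace of Frobenius. We use the following consequence of the decomposition theorem [BBD, 6.2.5]. If $\pi:Z\to Y$ is a proper surjection over $k$ with $Z$ smooth and irreducible, then $\mathrm{IC}_Y$ is a direct summand of $R\pi_*\overline{\mathbb Q}_\ell$.

### 3.1. The Grothendieck–Springer map

Let
$$\widehat J=\Bigl\{(x,a)\in J\times\mathfrak a\ \Bigm|\ c_x=\prod_i(z-a_i)\Bigr\}.$$
It is finite flat of degree $6$ over $J$, and $S_3$ acts on it through $a$.

Let $T_K$ be a maximal torus of the stabilizer of the diagonal frame. Its fixed space in $J$ is $\mathfrak a$, and its centralizer in $G$ is a maximal torus $T$. Choose a generic cocharacter $\nu$ of $T_K$. It defines Borel subgroups $B_K\subset K$ and $B\subset G$.

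Let $\mathfrak b=\mathfrak a\oplus\mathfrak n$ be the sum of the weight spaces of $J$ on which $\nu$ has nonnegative weight. Write $y\mapsto\bar y$ for the projection $\mathfrak b\to\mathfrak a$. The group $B$ preserves $\mathfrak b$ and $\mathfrak n$. It acts on $\mathfrak b/\mathfrak n$ through three weights $\epsilon_1,\epsilon_2,\epsilon_3$ of $T$, and $B_K$ acts trivially there. Since $\bar y=\lim_{\lambda\to0}\nu(\lambda)y$, we have
$$N(y)=\bar y_1\bar y_2\bar y_3\qquad(y\in\mathfrak b).\tag{3.1}$$
We therefore get a proper map
$$\widetilde J=K\times^{B_K}\mathfrak b\longrightarrow\widehat J,\qquad(g,y)\mapsto(gy,\bar y).$$
By Lemma 2.1 its image contains all points with distinct $a_i$. These points are dense, by flatness. So the map is surjective and $\widehat J$ is irreducible.

For $w\in S_3$, the map $wF_+$ is a Frobenius map of $\widehat J$. Let $\Lambda_w(x,a)$ be its trace on the stalk of $\mathrm{IC}_{\widehat J}$ at a fixed point $(x,a)$.

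**Lemma 3.1.** *For every $a\in\mathfrak a^{wF_+}$, we have $\sum_x\Lambda_w(x,a)=o_w$.*

*Proof.* The projection $\widetilde J\to K/B_K\times\mathfrak a$ is a bundle of affine spaces. Hence the $!$-pushforward of $\overline{\mathbb Q}_\ell$ from $\widetilde J$ to $\mathfrak a$ has constant cohomology sheaves over $k$. The same holds for its direct summand, the $!$-pushforward of $\mathrm{IC}_{\widehat J}$. By the trace formula, the sum is independent of $a$.

If $q>2$, choose $a$ with distinct coordinates. Then $\widehat J$ is smooth along the fibre, and the sum is $o_w$ by Lemma 2.1. If $q=2$, apply this to $(wF_+)^n$ for all $n\ge2$. Both sides are integral combinations of $n$-th powers of fixed nonzero numbers, so equality also holds for $n=1$. ∎

### 3.2. The stalks

**Proposition 3.2.** *We have $\Lambda_w=Q_w$, where $Q_w$ is defined on $\widehat J^{\,wF_+}$ by Table 1.*

*Proof.* The gradients of $\mathrm{Tr}$, $S$ and $N$ at $x$ are $1$, $\mathrm{Tr}(x)-x$ and $x^\#$. They are independent when the minimal polynomial of $x$ has degree three. At such points $\widehat J$ is smooth and $\Lambda_w=1$.

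For a semisimple element with a double root, Lemma 3.1 reads
$$t^2(t^2+t+1)(t^2-1+\Lambda_w)=o_w=t^3(t^2+t+1)(t+\mathrm{sgn}(w)).$$
So $\Lambda_w=1+\mathrm{sgn}(w)t$.

For a triple root, we may translate and assume $a=0$. Let $P,P_0\in\mathbb Z[\overline{\mathbb Q}_\ell^\times]$ be the alternating sums of the eigenvalues of $wF_+$ on the stalks at a nonzero square-zero element and at $0$, respectively. Apply Lemma 3.1 to all powers of $wF_+$. In this group ring we obtain
$$t(t^2-1)(t^3-1)+(t+1)(t^3-1)P+P_0=t^6+[\tau](t^5+t^4)+[\mathrm{sgn}]t^3 .$$
Here $[\tau]$ and $[\mathrm{sgn}]$ are the formal sums of the eigenvalues of $w$ in those representations. The elements
$$P'=1+[\tau]t,\qquad P_0'=1+[\tau](t+t^2)+[\mathrm{sgn}]t^3$$
satisfy the same equation. Thus
$$(t+1)(t^3-1)(P-P')=P_0'-P_0.\tag{3.2}$$

The stalk at $0$ lies in degrees $0,\dots,26$. Scaling contracts $\widehat J$ to $0$, so this stalk equals the global intersection cohomology and is pure [Sp]. Hence all weights on the right of (3.2) lie in $[0,26]$.

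The element $t$ has weight $8$. If $P\ne P'$, the largest and smallest weights on the left of (3.2) differ by at least $32$, which is impossible. So $P=P'$ and $P_0=P_0'$. ∎

Let $\widehat X\subset\widehat J$ be the open subset over $X$. For both signs, $F(x,a)=(Fx,a^u)$ is a Frobenius map of $\widehat X$ commuting with $S_3$.

**Corollary 3.3.** *For both signs, the trace function of $wF$ on $\mathrm{IC}_{\widehat X}$ is $Q_w$.*

*Proof.* Only $F_-$ needs an argument, and only at points $x$ with a repeated root. Such an $x$ has at most two distinct roots, and $|M|=q+1\geq3$. So we can choose $\zeta\in M$ that is not a root. Take $\xi\in\mathbb F_{q^2}\setminus\mathbb F_q$, and define the Cayley transform
$$C(y)=\zeta+\zeta(\xi^q-\xi)(y-\xi^q)^{-1}.$$
It is a $K$-equivariant isomorphism from $\{y\in J\mid c_y(\xi)c_y(\xi^q)\ne0\}$ onto $\{x\in X\mid c_x(\zeta)\ne0\}$. It acts on roots by $a\mapsto\zeta(a-\xi)/(a-\xi^q)$, and it preserves stabilizers. So it preserves the rows of Table 1.

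The identity $F_-\circ C=C\circ F_+$ holds on diagonal elements, hence everywhere by equivariance and density. Thus $C$ lifts to an $S_3$-equivariant isomorphism from an open subset of $\widehat J$ onto an open subset of $\widehat X$ containing the points over $x$. This lift intertwines $F_+$ and $F_-$. Now apply Proposition 3.2. ∎

## 4. Geometrization of the Hecke algebra

### 4.1. Kernels attached to Kummer local systems

Let
$$\widehat Y=\Bigl\{(x,y,a)\in X\times X\times A\ \Bigm|\ N(zx-y)=N(x)\prod_i(z-a_i)\Bigr\}=G\times^K\widehat X,$$
with finite projection $\varpi:\widehat Y\to X\times X$. For a Kummer local system $\mathcal L=\mathcal L_1\boxtimes\mathcal L_2\boxtimes\mathcal L_3$ on $A$, put
$$\mathcal K_{\mathcal L}=\varpi_*(\mathrm{IC}_{\widehat Y}\otimes a^*\mathcal L).$$

Characters $\theta$ of $A_w$ correspond bijectively to $wF$-stable Kummer local systems $\mathcal L_\theta$, normalized so that the trace function of $\mathcal L_\theta$ is $\theta$. By Corollary 3.3, $\mathcal K_{\mathcal L_\theta}$ has an $F$-structure whose trace function is the kernel $R_{w,\theta}$. We call the multiset $\{\mathcal L_1,\mathcal L_2,\mathcal L_3\}$ the *type* of $(w,\theta)$.

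**Proposition 4.1.** *If $(w,\theta)$ and $(w',\theta')$ have different types, then $R_{w,\theta}*R_{w',\theta'}=0$.*

*Proof.* Let $\mathcal L,\mathcal L'$ be the two local systems. It suffices to show that the convolution of $\mathcal K_{\mathcal L}$ and $\mathcal K_{\mathcal L'}$ vanishes over $k$. Consider the smooth irreducible variety
$$\widetilde Y=\{(x,y,gB)\in X\times X\times G/B\mid x,y\in g\mathfrak b\}.$$
By (3.1), the formula $a=\overline{g^{-1}y}\big/\overline{g^{-1}x}$ defines a proper $G$-equivariant map $\widetilde Y\to\widehat Y$. It is surjective because $\widetilde J\to\widehat J$ is. So $\mathcal K_{\mathcal L}$ is a direct summand of the pushforward of $a^*\mathcal L$ from $\widetilde Y$. We may replace both kernels by these pushforwards.

The stalk of their convolution at $(x,x')$ is the compactly supported cohomology of a rank one local system on
$$\{(y,gB,g'B)\mid y\in X,\ \ x,y\in g\mathfrak b,\ \ y,x'\in g'\mathfrak b\}.$$
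Fix $(gB,g'B)$ and choose representatives with $g'=gn$, where $n\in N_G(T)$. The fibre over this pair is isomorphic to $X\cap V$, where $V=\mathfrak b\cap n\mathfrak b$. The local system on it is the pullback of $\mathcal L\boxtimes\mathcal L'^{-1}$ under $y\mapsto(\bar y,\overline{n^{-1}y})$.

The space $V$ is a sum of weight lines. Write $y_\mu$ for the coordinate of weight $\mu$. Applying (3.1) to $y$ and to $n^{-1}y$ gives, on $V$,
$$N(y)=y_{\epsilon_1}y_{\epsilon_2}y_{\epsilon_3}=\kappa\,y_{n\epsilon_1}y_{n\epsilon_2}y_{n\epsilon_3}\qquad\text{for some }\kappa\in k^\times.$$
Suppose $X\cap V\neq\emptyset$. Then this polynomial is nonzero, so unique factorization shows that $n$ permutes $\epsilon_1,\epsilon_2,\epsilon_3$.

Hence $X\cap V$ is the product of $A$ with an affine space. The local system is pulled back from $\mathcal L\otimes\sigma^*\mathcal L'^{-1}$ on $A$, for some $\sigma\in S_3$. This Kummer local system is nontrivial, so its compactly supported cohomology vanishes. Every fibre thus has zero cohomology, and the stalk is zero. ∎

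### 4.2. The blocks

For a type $\xi$, let $\mathcal H_\xi$ be the span of the basic functions of that type. Multiplication of functions by $\chi\circ N$ is an algebra automorphism of $\mathcal H$. It multiplies $\theta$ by $\chi(a_1a_2a_3)$.

**Corollary 4.2.** *The algebra $\mathcal H$ is commutative and is the direct sum of the ideals $\mathcal H_\xi$. These ideals are:*

1. *$\mathbb C R_{w,\theta}$, for $(w,\theta)$ regular;*
2. *$(\chi\circ N)\cdot\mathrm{span}(R_1^\eta,R_s^\eta)$, for $\eta\ne1$;*
3. *$(\chi\circ N)\cdot\mathrm{span}(R_1^1,R_s^1,R_c^1)$.*

*Proof.* If the $\mathcal L_i$ are distinct, then $\mathcal L$ determines $w$, and the pair is regular. If two of them coincide, then $F$ fixes each $\mathcal L_i$, and $w$ can be any element of the stabilizer of $\mathcal L$ in $S_3$. This gives the three cases.

By Lemma 2.2, $\mathcal H=\bigoplus_\xi\mathcal H_\xi$ as a vector space. Write the unit as $\sum e_\xi$ with $e_\xi\in\mathcal H_\xi$. By Proposition 4.1, right multiplication by $e_\xi$ is the projection onto $\mathcal H_\xi$. So $\mathcal H_\xi=\mathcal H*e_\xi$, and likewise $\mathcal H_\xi=e_\xi*\mathcal H$. Each $\mathcal H_\xi$ is therefore an ideal. It is semisimple of dimension at most three, hence commutative. ∎

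## 5. Fourier transform and proof of the main theorem

Identify $J$ with its dual through the trace form. We use the standard properties of $\mathrm{FT}$ from [Lau, §1]. It is a perverse $t$-exact equivalence, it is compatible with linear group actions, and it turns additive convolution into tensor product. In this section we suppress shifts and twists.

### 5.1. The cubic cone

Let $\mathcal I_r=\mathrm{IC}_{\overline{J_r}}$.

**Lemma 5.1.** *Over $k$ we have $\mathrm{FT}(\mathcal I_2)\cong\mathcal I_1$.*

*Proof.* By (A1), the $\mathcal I_r$ are the only simple $G$-equivariant perverse sheaves on $J$. The transform permutes them and exchanges $\mathcal I_0$ and $\mathcal I_3$. It remains to exclude $\mathrm{FT}(\mathcal I_2)\cong\mathcal I_2$.

Work with the split form over $\mathbb F_p$, and let $I$ be the trace function of $\mathcal I_2$. The map $(x,a)\mapsto(x-a_3,a_3)$ identifies $\widehat J/\langle s\rangle$ with $\overline{J_2}\times\mathbb A^1$. So $I$ takes rational values, by Proposition 3.2. It is also invariant under $\mathbb F_p^\times$, so its unnormalized Fourier transform $\widehat I$ takes rational values.

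If $\mathrm{FT}(\mathcal I_2)\cong\mathcal I_2$, then $\widehat I=\kappa I$ for a scalar $\kappa$. Evaluating on $J_2(\mathbb F_p)$, where $I=1$, gives $\kappa\in\mathbb Q$. Plancherel's formula gives $\kappa^2=p^{27}$, a contradiction. ∎

### 5.2. Small ideals

**Proposition 5.2.** *The ideal $\mathcal H*\Psi_\eta$ has dimension at most $1$ if $\eta\ne1$, and at most $2$ if $\eta=1$.*

*Proof.* We have
$$\widehat Y/\langle s\rangle=\{(x,y,\lambda)\in X\times X\times\mathbb G_m\mid N(y-\lambda x)=0\}.$$
The map $X\times X\times\mathbb G_m\to J$, $(x,y,\lambda)\mapsto y-\lambda x$, is smooth. So the intersection complex of this quotient is the pullback of $\mathcal I_2$. Tensor it with $\mathcal L_\eta$ in the variable $\lambda$, and push forward to $X\times X$. The resulting complex $\mathcal P_\eta$ is the $s$-invariant part of $\mathcal K_{\mathcal L}$ for $\mathcal L=\overline{\mathbb Q}_\ell\boxtimes\overline{\mathbb Q}_\ell\boxtimes\mathcal L_\eta$. Its trace function is therefore $\Psi_\eta$.

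Let $O\subset X$ be an $F$-stable $K$-orbit, with characteristic function $f\in\mathcal H$. Such functions span $\mathcal H$. The function $f*\Psi_\eta$ is the trace function of the $!$-pushforward $\mathcal E$ of $\mathcal P_\eta|_{O\times X}$ to $X$.

We now forget Frobenius structures. Put $\mathcal G=m_!(\overline{\mathbb Q}_\ell\boxtimes\mathcal L_\eta)$, where $m:O\times\mathbb G_m\to J$ is scalar multiplication. By base change, $\mathcal E$ is the restriction to $X$ of the additive convolution $\mathcal C$ of $\mathcal G$ with $\mathcal I_2$. Lemma 5.1 gives
$$\mathrm{FT}(\mathcal C)\cong\mathrm{FT}(\mathcal G)\otimes\mathcal I_1 .$$
Hence every simple perverse constituent of $\mathrm{FT}(\mathcal C)$ is supported on $\overline{J_1}$. It is also $K$-equivariant, and equivariant for scaling with monodromy $\mathcal L_\eta^{-1}$.

The group $K\times\mathbb G_m$ has three orbits on $\overline{J_1}$: the origin, the nonzero square-zero elements, and the nonzero multiples of primitive idempotents. The first two are $K$-orbits with connected stabilizers. Each carries one irreducible local system with the required equivariance if $\eta=1$, and none otherwise. The third is $\mathbb G_m\times K/\mathrm{Spin}_9$, and it carries exactly one.

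So there is one possible constituent if $\eta\ne1$, and there are three if $\eta=1$. In the latter case one of the three is $\mathcal I_1$, whose inverse transform $\mathcal I_2$ vanishes on $X$.

It follows that all simple perverse constituents of $\mathcal E$ over $k$ belong to a set $\Sigma_\eta$ that does not depend on $O$. This set has at most one element if $\eta\neq1$, and at most two if $\eta=1$. The trace function of any $F$-structure on $\mathcal E$ is a linear combination of the trace functions of the $F$-stable members of $\Sigma_\eta$. Each of these is unique up to a scalar, and the proposition follows. ∎

### 5.3. Proof of the main theorem

*Proof of Theorem 1.2.* By Corollary 4.2, $\mathcal H$ is commutative. Each ideal is spanned by the spherical functions it contains, and distinct spherical functions are orthogonal. So a complete flag of ideals in a block determines its spherical functions by orthogonalization. We may take $\chi=1$.

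A regular block is one-dimensional. This gives (f).

Let $\eta\neq1$. By Proposition 5.2, $\mathbb C\Psi_\eta$ is an ideal, which gives (d). By (2.2), the functions $R_1^\eta$ and $R_s^\eta$ are orthogonal, with squared norms $2\varepsilon\gamma b_1^3$ and $2\varepsilon\gamma b_1b_2$. The orthogonal complement of $\Psi_\eta$ in the block is therefore spanned by (e).

In the remaining block, $R_1^1,R_s^1,R_c^1$ are orthogonal, with squared norms $6\varepsilon\gamma b_1^3$, $2\varepsilon\gamma b_1b_2$ and $3\varepsilon\gamma b_3$. Table 1 shows that the constant function is
$$\mathbf 1=\tfrac16R_1^1+\tfrac12R_s^1+\tfrac13R_c^1 .$$
It spans an ideal, which gives (a).

The function $\Psi_1$ is nonnegative and nonconstant. So $\mathbf 1*\Psi_1$ is a nonzero constant, and Proposition 5.2 gives $\mathcal H*\Psi_1=\mathrm{span}(\mathbf 1,\Psi_1)$. From the squared norms,
$$\langle\mathbf 1,\mathbf 1\rangle=\varepsilon\gamma\frac{(u;t)_3}{(t;t)_3},\qquad\langle\Psi_1,\mathbf 1\rangle=\varepsilon\gamma\, b_1\frac{(u;t)_2}{(t;t)_2}.$$
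Subtracting from $\Psi_1$ its projection to $\mathbf 1$ gives (b). The function (c) is orthogonal to both $\mathbf 1$ and $\Psi_1$, so it is the last one.

It remains to compute the degrees. Table 1 gives $R_{w,\theta}(1)=(t;t)_3/\prod_i(1-t^{\rho_i})$. Together with (2.2), this yields the following values.

| | $\Phi(1)$ | $\langle\Phi,\Phi\rangle/\varepsilon\gamma$ |
|---|---|---|
| (b) | $\dfrac{u(1-t^2)(1+t+t^2)}{1-ut^2}$ | $\dfrac{(1-u)^2(1-u^2t)}{(1-t)^2(1-ut^2)}$ |
| (c) | $\dfrac{u^3(t;t)_3}{(u;u)_3}$ | $\dfrac{(t;u)_3}{(u;u)_3}$ |
| (d) | $1+t+t^2$ | $b_1\dfrac{(u;t)_2}{(t;t)_2}$ |
| (e) | $\dfrac{u(1-t^2)(1-t^3)}{(u;u)_2}$ | $b_1\dfrac{(t;u)_2}{(u;u)_2}$ |
| (f) | $\dfrac{(t;t)_3}{\prod_i(1-t^{\rho_i})}$ | $\prod_ib_{\rho_i}$ |

The degree is $\langle\mathbf 1,\mathbf 1\rangle\Phi(1)^2/\langle\Phi,\Phi\rangle$, which simplifies to the stated expression in each case. ∎

*Proof of Corollary 1.4.* The Hecke algebra of $G_1^F/K^F$ is the subalgebra of functions in $\mathcal H$ supported on $X_1^F$. This is the subalgebra fixed by all the twists $\chi\circ N$. Its primitive idempotents are therefore the orbit sums of those of $\mathcal H$. They are proportional to
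$$\frac1{|M|}\sum_\chi(\chi\circ N)\,\phi=\phi\cdot\mathbf 1_{X_1^F}.$$
By orthogonality, this function has squared norm $e\langle\phi,\phi\rangle/|M|$. Since $|X_1^F|=|X^F|/|M|$, the degree is $d/e$. ∎

**Example 5.3.** Take $q=2$. For $\varepsilon=1$, the six degrees in Theorem 1.2 add up to
$$1+137020+25812800+21622965+2\cdot8655975=64884736=|X^F|.$$
For $\varepsilon=-1$, the twenty-four degrees add up to
$$3(1+48620+20155200)+6(46683+15872220)+8729721+2\cdot21584475=208023552=|X^F|.$$
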